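\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{df}{Definition}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ew}{\mathbb{E}}
\newcommand{\Mp}{\mathcal{M}_{prob}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\br}{\bar{\rho}}

\title{A short proof of exponential ergodicity in the bounded-Lipschitz distance for piecewise-deterministic Markov processes with randomly switched flows}
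\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
In this paper, we give a short proof of a theorem of Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko. It asserts the exponential ergodicity, in the bounded-Lipschitz distance, of a process on a Polish space that follows randomly switched semiflows and jumps at Poisson times, and also of its post-jump chain. We exhibit an explicit function of two coupled copies whose mean shrinks by a fixed factor at every jump. This is checked with the Jensen and Cauchy--Schwarz inequalities, and no coupling times, return times or generators are needed. The proof also removes the Feller assumptions, the hypothesis comparing different semiflows, and the restriction on the metric.
\end{abstract}

\section{Introduction}
A piecewise-deterministic Markov process (PDMP), in the sense of Davis \cite{davis}, moves along a flow until a random time, jumps, and starts afresh. Such processes are standard models of storage, network traffic and gene expression.

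The PDMPs considered here live on $X=Y\times I$, where $Y$ is a Polish space and the finite set $I$ labels semiflows $S_i$ on $Y$. The position follows the semiflow named by the current label. Whenever a Poisson clock rings, the position is redrawn from a kernel $J$ and the label from a stochastic matrix. We write $\Psi$ for the resulting process and $\Phi$ for the chain of its states just after the jumps.

For switched flows in finite dimension, convergence in total variation can be obtained from bracket conditions \cite{benaim}. In the present generality, the laws of two copies may stay mutually singular, so a weaker distance is called for, as in \cite{cloez}. Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko \cite[Theorem 6.1]{source} found conditions on the components of the model under which both $\Phi$ and $\Psi$ are exponentially ergodic in the bounded-Lipschitz (Fortet--Mourier) distance. Their proof has two substantial external inputs. The first is the asymptotic coupling method of Hairer \cite{hairer}, as developed in \cite{kapica,clt}. There, one bounds the return times of the coupled chain to a bounded set and the time after which it makes only contractive moves. The second is a correspondence between the invariant measures of $\Phi$ and $\Psi$, which is proved with weak generators in \cite{erg}, and again in the later generalization \cite{czapla}.

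Our goal is to prove the whole theorem without either input. The argument has three steps.
\begin{enumerate}[label=(\Roman*)]
\item\label{s:1} An invariant distribution of $\Phi$ yields one of $\Psi$, by induction on the number of jumps (Lemma \ref{lem:inv}).
\item\label{s:2} We run two copies on one clock. If some function $D$ dominating their truncated distance contracts in mean at each jump, then $\Phi$ and $\Psi$ are both exponentially ergodic (Theorem \ref{thm:coup}). Continuous time costs only a union bound.
\item\label{s:3} Such a function can be written down (Proposition \ref{prop:key}). With $V$ the distance of the position from a fixed point, and with $k$ and $M$ large, it is
\[
D(x_1,x_2)=\sqrt{\left(1-\mathbf{1}_{\{i_1=i_2\}}\,e^{-k\rho_Y(y_1,y_2)}\right)\big(M+V(x_1)+V(x_2)\big)},\qquad x_j=(y_j,i_j).
\]
\end{enumerate}

The main point is that, for large $k$, the mean of $e^{-kr}$ increases in a single step, whatever the distance $r>0$ between two equally labelled copies (Lemma \ref{lem:key}). For small $r$, a failure of the coupling costs $O(r)$, while contraction gains an amount of order $kr$. For larger $r$, one contractive move multiplies $e^{-kr}$ by enough to outweigh its small probability. Hence there is no need to follow the copies over several steps.

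Several ingredients are borrowed. Completing a contractive substochastic kernel to a coupling, and finding the invariant measure as the limit of a Cauchy sequence, follow \cite{hairer,kapica,source}. The square-root weighting comes from the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{hms}. Our deduction of Proposition \ref{prop:key} from Lemma \ref{lem:key} is an instance of their argument, in a form close to that of Del Moral and Gerber \cite[Theorem 3.4]{dmg}. Concave functions of the distance are a known route to one-step contraction \cite{eberle}, and $1-e^{-kr}$ itself appears in \cite[Section 2.1]{huang}, for couplings under which the copies can meet. Step \ref{s:1} adapts the classical minimal-solution argument for jump processes \cite{feller}. What we add is the observation that the hypotheses of \cite{source} already give a one-step inequality, and the resulting direct proof. No theorem from these papers is used below.

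Section \ref{sec:pre} fixes notation and Section \ref{sec:model} defines the model. Steps \ref{s:1} and \ref{s:2} occupy Sections \ref{sec:inv} and \ref{sec:coup}. Section \ref{sec:main} contains the main result, its application to random iterations, and step \ref{s:3}.

\section{Preliminaries}\label{sec:pre}
Let $(E,\rho)$ be a complete separable metric space and $\Mp(E)$ the set of its Borel probability measures. We write $\ip{f}{\mu}=\int f\,d\mu$. For a Borel function $V\ge0$, the set $\Mp^V(E)$ consists of those $\mu\in\Mp(E)$ with $\ip{V}{\mu}<\infty$. Let $\Lip_{b,1}(E)$ be the set of $1$-Lipschitz functions from $E$ to $[0,1]$. The Fortet--Mourier distance is
\[
d_{FM}(\mu,\nu):=\sup\{|\ip{f}{\mu-\nu}|:\ f\in\Lip_{b,1}(E)\}.
\]
We use the standard fact that $d_{FM}$ is a complete metric on $\Mp(E)$ which metrizes weak convergence \cite[Chapter 11]{dudley}. Directly from the definition, random elements $Z_1,Z_2$ with laws $\mu_1,\mu_2$ satisfy
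\begin{equation}\label{e:fm}
d_{FM}(\mu_1,\mu_2)\le\ew\left[\rho(Z_1,Z_2)\wedge1\right].
\end{equation}

A substochastic kernel $K$ acts on bounded or non-negative Borel functions by $Kf(x)=\int f(z)K(x,dz)$, and on measures by $\mu K=\int K(x,\cdot)\,\mu(dx)$. A measure $\mu$ is \emph{invariant} for a family of kernels if $\mu K=\mu$ for every member $K$.

\begin{df}
A Markov semigroup $\{P_t\}_{t\ge0}$ is \emph{$V$-exponentially ergodic} in $d_{FM}$ if it has exactly one invariant probability measure $\mu_*$, this measure lies in $\Mp^V(E)$, and there is $\gamma>0$ such that
\[
\sup_{t\ge0}\,e^{\gamma t}\,d_{FM}(\mu P_t,\mu_*)<\infty\quad\text{for every}\quad\mu\in\Mp^V(E).
\]
For a stochastic kernel $P$, the definition is the same with $P^n$, $n\in\N$, in place of $P_t$.
\end{df}

\section{The model under study}\label{sec:model}
The data are a complete separable metric space $(Y,\rho_Y)$, a finite set $I$, jointly continuous semiflows $S_i:\R_+\times Y\to Y$ for $i\in I$, a stochastic matrix $[\pi_{ij}]_{i,j\in I}$, a stochastic kernel $J$ on $Y$, and a rate $\lambda>0$. Fix any $c>0$ and give $X:=Y\times I$ the metric
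\[
\rho_{X,c}(x_1,x_2):=\rho_Y(y_1,y_2)+c\,\mathbf{1}_{\{i_1\ne i_2\}}.
\]
Here and below, $x_1=(y_1,i_1)$ and $x_2=(y_2,i_2)$. We put $\br:=\rho_{X,c}\wedge1$ and write $d_{FM,c}$ for the Fortet--Mourier distance associated with $\rho_{X,c}$.

The chain $\Phi_n=(Y_n,\xi_n)$ and the jump times $\tau_n$, with $\tau_0=0$, are built recursively. Given the past, with $\Phi_n=(y,i)$, draw an exponential time $h$ of rate $\lambda$ and set $\tau_{n+1}:=\tau_n+h$. Then draw $Y_{n+1}$ from $J(S_i(h,y),\cdot)$ and, independently, $\xi_{n+1}$ from the $i$th row of $[\pi_{ij}]$. The number $N(t):=\max\{n:\tau_n\le t\}$ is Poisson with mean $\lambda t$, and the PDMP is
\begin{equation}\label{e:psi}
\Psi(t):=\big(S_{\xi_n}(t-\tau_n,Y_n),\,\xi_n\big)\quad\text{on}\quad\{N(t)=n\}.
\end{equation}
We denote by $P$ the transition kernel of $\Phi$ and by $\{P_t\}_{t\ge0}$ the transition semigroup of $\Psi$.

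Define kernels on $X$ by
\begin{gather*}
T_tf(y,i):=e^{-\lambda t}f(S_i(t,y),i),\qquad G:=\lambda\int_0^\infty T_t\,dt,\\
Wf(y,i):=\sum_{j\in I}\pi_{ij}\int_Yf(u,j)\,J(y,du).
\end{gather*}
Thus $T_t$ describes a period of length $t$ with no jump, $G$ the motion up to the next jump, and $W$ the jump itself. The kernels $G$ and $W$ are stochastic, $T_sT_t=T_{s+t}$, and $P=GW$.

\section{From invariant distributions of $\Phi$ to those of $\Psi$}\label{sec:inv}
We need only one direction of the correspondence in \cite[Theorem 4.1]{source}, and it holds for every kernel $J$.

\begin{lem}\label{lem:inv}
If $\mu\in\Mp(X)$ is invariant for $P$, then $\nu:=\mu G$ is invariant for $\{P_t\}_{t\ge0}$.
\end{lem}
\begin{proof}
Write $P_t=\sum_{n\ge0}P_t^{(n)}$, where $P_t^{(n)}(x,A):=\pr_x(\Psi(t)\in A,\,N(t)=n)$. By the construction of $\Psi$, we have $P_t^{(0)}=T_t$ and, for $n\ge1$,
\[
P_t^{(n)}=\lambda^n\int_{0<t_1<\dots<t_n<t}T_{t_1}WT_{t_2-t_1}W\cdots WT_{t-t_n}\,dt_1\cdots dt_n.
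\]
Hence $P_t^{(n+1)}=\lambda\int_0^tP_{t-s}^{(n)}WT_s\,ds$. On the other hand, splitting $\nu=\lambda\int_0^\infty\mu T_s\,ds$ at $s=t$ and using $\mu=\mu GW=\nu W$, we get
\begin{equation}\label{e:nu}
\nu=\nu T_t+\lambda\int_0^t\nu WT_s\,ds.
\end{equation}
It follows by induction on $m$ that $\nu\ge\sum_{n\le m}\nu P_t^{(n)}$ for all $t\ge0$. Indeed, \eqref{e:nu} gives the case $m=0$, and inserting $\nu\ge\sum_{n\le m}\nu P_{t-s}^{(n)}$ under its integral gives the step from $m$ to $m+1$. Thus $\nu\ge\nu P_t$. Both sides are probability measures, so they are equal.
\end{proof}

\section{A coupling argument for the exponential ergodicity of $\Phi$ and $\Psi$}\label{sec:coup}
We label the hypotheses as in \cite{source}. The first three involve a point $y^*\in Y$ and constants $\tilde a,L>0$, $\tilde b\ge0$ and $\alpha\in\R$.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item\label{a1} $\int_Y\rho_Y(u,y^*)\,J(y,du)\le\tilde a\rho_Y(y,y^*)+\tilde b$ for all $y\in Y$.
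\item\label{a2} $\int_0^\infty e^{-\lambda t}\rho_Y(S_i(t,y^*),y^*)\,dt<\infty$ for all $i\in I$.
\item\label{a3} $\tilde aL+\alpha/\lambda<1$, and $\rho_Y(S_i(t,u),S_i(t,v))\le Le^{\alpha t}\rho_Y(u,v)$ for all $u,v\in Y$, $i\in I$, $t\ge0$.
\end{enumerate}
By \ref{a3}, we have $\alpha<\lambda$ and
\begin{equation}\label{e:a}
a:=\int_0^\infty\lambda e^{-\lambda h}\,\tilde aLe^{\alpha h}\,dh=\frac{\tilde a\lambda L}{\lambda-\alpha}\in(0,1).
\end{equation}
Put $V(y,i):=\rho_Y(y,y^*)$. The triangle inequality, \ref{a2} and \ref{a3} give the first bound below, with a finite $b_0\ge0$. The second follows, with $b:=\tilde ab_0+\tilde b$, because \ref{a1} says that $WV\le\tilde aV+\tilde b$:
\begin{equation}\label{e:drift}
GV\le(a/\tilde a)V+b_0,\qquad PV=GWV\le aV+b.
\end{equation}

Let $\hJ$ be a \emph{coupling of $J$}, that is, a stochastic kernel on $Y^2$ such that $\hJ((u_1,u_2),\cdot)$ has marginals $J(u_1,\cdot)$ and $J(u_2,\cdot)$. Define a chain $(\Phi^{(1)}_n,\Phi^{(2)}_n)$ on $X^2$, with transition kernel $\hP$, whose step from $(x_1,x_2)$ is as follows.
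\begin{itemize}
\item Draw one exponential time $h$ of rate $\lambda$, and set $\tau_{n+1}:=\tau_n+h$.
\item Draw the two new positions from $\hJ\big((S_{i_1}(h,y_1),S_{i_2}(h,y_2)),\cdot\big)$.
\item Independently of these draws, choose the new labels from rows $i_1$ and $i_2$ of $[\pi_{ij}]$. Take them equal if $i_1=i_2$, and independent otherwise.
\end{itemize}
Each copy, jointly with the times $\tau_n$, evolves as in Section \ref{sec:model}. So \eqref{e:psi} defines two copies $\Psi^{(1)},\Psi^{(2)}$ of $\Psi$ with common jump times. For $U(x_1,x_2):=V(x_1)+V(x_2)$, \eqref{e:drift} gives
\begin{equation}\label{e:U}
\hP U\le aU+2b.
\end{equation}

\begin{thm}\label{thm:coup}
Assume \ref{a1}--\ref{a3} and the following condition.
\begin{enumerate}[label=\textnormal{(C)}]
\item\label{c} There are a coupling $\hJ$ of $J$, constants $q\in(0,1)$ and $M<\infty$, and a continuous function $D$ on $X^2$ vanishing on the diagonal, such that
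\[
\br\le D\le M+U\qquad\text{and}\qquad\hP D\le qD.
\]
\end{enumerate}
Then $P$ and $\{P_t\}_{t\ge0}$ are $V$-exponentially ergodic in $d_{FM,c}$.
\end{thm}
\begin{proof}
Start the coupled chain from $\mu_1\otimes\mu_2$, where $\mu_1,\mu_2\in\Mp^V(X)$. Put $\Delta_n:=\br(\Phi_n^{(1)},\Phi_n^{(2)})$ and $C:=M+\ip{V}{\mu_1}+\ip{V}{\mu_2}$. By \eqref{e:fm} and \ref{c},
\begin{equation}\label{e:disc}
d_{FM,c}(\mu_1P^n,\mu_2P^n)\le\ew\Delta_n\le Cq^n\quad\text{for}\quad n\ge0.
\end{equation}

Next, let $\Lambda_n:=\max\{1,1/c,L\}\,e^{\alpha^+(\tau_{n+1}-\tau_n)}$, where $\alpha^+:=\max\{\alpha,0\}$. Then
\[
\br\big(\Psi^{(1)}(t),\Psi^{(2)}(t)\big)\le\Lambda_n\Delta_n\quad\text{on}\quad\{N(t)=n\}.
\]
This follows from \ref{a3} if the labels at step $n$ agree, and otherwise the right-hand side is at least $1$. The variable $\Lambda_n$ is independent of $\Delta_n$. Its mean $B$ does not depend on $n$, and is finite since $\alpha^+<\lambda$. Moreover, $\pr(N(t)<\lambda t/2)\le2^{\lambda t/2}\,\ew\,2^{-N(t)}=(2/e)^{\lambda t/2}$. Summing over the remaining values $n\ge\lambda t/2$ of $N(t)$, we obtain from \eqref{e:fm} and \eqref{e:disc} that
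\begin{equation}\label{e:cont}
d_{FM,c}(\mu_1P_t,\mu_2P_t)\le(2/e)^{\lambda t/2}+\frac{BC}{1-q}\,q^{\lambda t/2}\quad\text{for}\quad t\ge0.
\end{equation}

We now find the invariant measures. Fix $x\in X$. By \eqref{e:drift}, $\ip{V}{\delta_xP^m}\le V(x)+b/(1-a)$ for all $m$. So \eqref{e:disc}, with $\mu_1=\delta_x$ and $\mu_2=\delta_xP^m$, shows that $(\delta_xP^n)_n$ is a Cauchy sequence. Its limit $\mu_*$ obeys the same moment bound, as $V$ is continuous and non-negative. For $f\in\Lip_{b,1}(X)$ we have $|Pf(x_1)-Pf(x_2)|\le\hP D(x_1,x_2)\le D(x_1,x_2)$. Hence $Pf$ is continuous, and
\[
\ip{f}{\mu_*P}=\lim_{n\to\infty}\ip{Pf}{\delta_xP^n}=\ip{f}{\mu_*}.
\]
Thus $\mu_*$ is invariant for $P$. The measure $\mu_*G$ is invariant for $\{P_t\}_{t\ge0}$ by Lemma \ref{lem:inv}, and it lies in $\Mp^V(X)$ by \eqref{e:drift}. Taking $\mu_2=\mu_*$ in \eqref{e:disc} and $\mu_2=\mu_*G$ in \eqref{e:cont} gives the required rates.

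In particular, $P^nf\to\ip{f}{\mu_*}$ pointwise for $f\in\Lip_{b,1}(X)$. If $\nu$ is any invariant probability measure of $P$, bounded convergence gives $\ip{f}{\nu}=\ip{P^nf}{\nu}\to\ip{f}{\mu_*}$, so $\nu=\mu_*$. The same argument proves uniqueness for $\{P_t\}_{t\ge0}$.
\end{proof}

\section{Sufficient conditions for exponential ergodicity}\label{sec:main}
Condition \ref{c} will be derived with the help of two more hypotheses of \cite{source}.
\begin{enumerate}[label=\textnormal{(A\arabic*)},start=5]
\item\label{a5} $p:=\min_{i\in I}\pi_{ij_0}>0$ for some $j_0\in I$.
\item\label{a6} There are a substochastic kernel $Q_J$ on $Y^2$ and constants $\eta,\tilde l>0$ with the following property. For all $u_1,u_2\in Y$, the marginals $Q^1,Q^2$ of $Q:=Q_J((u_1,u_2),\cdot)$ satisfy $Q^1\le J(u_1,\cdot)$ and $Q^2\le J(u_2,\cdot)$, and, with $r:=\rho_Y(u_1,u_2)$,
\begin{equation}\label{e:Q}
\int_{Y^2}\rho_Y\,dQ\le\tilde ar,\qquad Q(\{\rho_Y\le\tilde ar\})\ge\eta,\qquad Q(Y^2)\ge1-\tilde lr.
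\end{equation}
\end{enumerate}

\subsection{The main result}
In the notation of \ref{a6}, set
\begin{equation}\label{e:J}
\hJ((u_1,u_2),\cdot):=Q+\frac{(J(u_1,\cdot)-Q^1)\otimes(J(u_2,\cdot)-Q^2)}{1-Q(Y^2)},
\end{equation}
where the last term is omitted if $Q(Y^2)=1$. This is a coupling of $J$ with $\hJ\ge Q_J$, and nothing else about it will be used.

\begin{prop}\label{prop:key}
Under \ref{a1}--\ref{a3}, \ref{a5} and \ref{a6}, condition \ref{c} holds with the coupling \eqref{e:J}.
\end{prop}

We prove this in Section \ref{sec:proof}. Together with Theorem \ref{thm:coup}, it gives the main result.

\begin{thm}\label{thm:main}
Assume \ref{a1}--\ref{a3}, \ref{a5} and \ref{a6}, and let $V(y,i)=\rho_Y(y,y^*)$. Then, for every $c>0$, both the kernel $P$ of $\Phi$ and the semigroup $\{P_t\}_{t\ge0}$ of $\Psi$ are $V$-exponentially ergodic in $d_{FM,c}$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 6.1]{source}. That theorem reaches the same conclusions under three further assumptions: a bound on $\rho_Y(S_i(t,y),S_j(t,y))$, called (A4) there; a lower bound on $c$; and the Feller property of $J$, in a jointly continuous form for the assertion about $\Psi$. The last inequality of \eqref{e:Q} is printed there as a strict one. We use the weaker, non-strict form, which is the one that can hold when $u_1=u_2$.
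\end{rem}

\subsection{Jumps given by an iterated function system}
The principal example in \cite{source} is $J(y,B)=\int_\Theta\mathbf{1}_B(w_\theta(y))\,p_\theta(y)\,\vartheta(d\theta)$. Here we take $\vartheta$ to be $\sigma$-finite, $w_\theta(y)\in Y$ and $p_\theta(y)\ge0$ to be jointly measurable, and $\int p_\theta(y)\,\vartheta(d\theta)=1$. Suppose that $\tilde b:=\sup_y\int\rho_Y(w_\theta(y^*),y^*)\,p_\theta(y)\,\vartheta(d\theta)$ is finite. Suppose also that, for all $u_1,u_2\in Y$, with $r:=\rho_Y(u_1,u_2)$ and $r_\theta:=\rho_Y(w_\theta(u_1),w_\theta(u_2))$,
\begin{gather*}
\int r_\theta\,p_\theta(u_1)\,\vartheta(d\theta)\le\tilde ar,\qquad
\int_{\{r_\theta\le\tilde ar\}}p_\theta(u_1)\wedge p_\theta(u_2)\,\vartheta(d\theta)\ge\eta,\\
\int|p_\theta(u_1)-p_\theta(u_2)|\,\vartheta(d\theta)\le\tilde lr.
\end{gather*}
The triangle inequality gives \ref{a1}. As in \cite{source}, let $Q$ be the image of $(p_\theta(u_1)\wedge p_\theta(u_2))\,\vartheta(d\theta)$ under $\theta\mapsto(w_\theta(u_1),w_\theta(u_2))$. The three displayed bounds then give the three bounds in \eqref{e:Q}. So Theorem \ref{thm:main} applies under \ref{a2}, \ref{a3} and \ref{a5}, with no continuity assumption on the maps $w_\theta$.

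\subsection{Proof of Proposition \ref{prop:key}}\label{sec:proof}
For $k\ge1$, define functions on $X^2$ by
\[
g_k(x_1,x_2):=\mathbf{1}_{\{i_1=i_2\}}\,e^{-k\rho_Y(y_1,y_2)},\qquad d_k:=1-g_k.
\]
Since $r\wedge1\le2(1-e^{-r})$ for $r\ge0$, we have $\br\le2d_k$.

\begin{lem}\label{lem:key}
Under the hypotheses of Proposition \ref{prop:key}, there are $k\ge1$ and $\varepsilon\in(0,1)$ such that
\[
\hP d_k\le\left(1-\varepsilon e^{-kU}\right)d_k\quad\text{on}\quad X^2.
\]
\end{lem}
\begin{proof}
Put $\beta:=(1-a)/2$ and $l:=\tilde la/\tilde a$. Choose first $s_0>0$ and then $k\ge1$ so that
\begin{equation}\label{e:k}
\eta e^{2\beta s}\ge1+\beta s\quad\text{for all}\quad s\ge s_0,\qquad\text{and}\qquad le^{s_0}\le\beta k.
\end{equation}

We begin with the jump alone. Let $Q=Q_J((u_1,u_2),\cdot)$ and $z\ge\rho_Y(u_1,u_2)$. Then
\begin{equation}\label{e:jump}
\int_{Y^2}e^{-k\rho_Y}\,dQ\ge\max\left\{e^{-k\tilde az}-\tilde lz,\ \eta e^{-k\tilde az}\right\}.
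\end{equation}
The second bound is immediate from \eqref{e:Q}. For the first, complete the distribution of $\rho_Y$ under $Q$ to a probability measure by adding an atom at $0$. By \eqref{e:Q}, the added mass is at most $\tilde lz$ and the mean is at most $\tilde az$, so Jensen's inequality gives the bound.

Now fix $(x_1,x_2)\in X^2$, and evaluate all functions at this point.

\emph{Equal labels.} Let $i_1=i_2$, $r:=\rho_Y(y_1,y_2)$ and $s:=kr$, so that $g_k=e^{-s}$. The new labels are again equal. Given the waiting time $h$, \ref{a3} allows us to apply \eqref{e:jump} to the pre-jump positions with $z=Le^{\alpha h}r$. By \eqref{e:a}, $\tilde az$ has mean $ar$, and $\tilde lz$ has mean $lr$. Using $\hJ\ge Q_J$ and averaging over $h$ with Jensen's inequality, we get
\[
\hP g_k\ge\max\left\{e^{-as}-ls/k,\ \eta e^{-as}\right\}.
\]
Multiply by $e^s$ and use \eqref{e:k}. For $s\le s_0$, the first term becomes at least $e^{2\beta s}-\beta s\ge1+\beta s$. For $s\ge s_0$, the second becomes $\eta e^{2\beta s}\ge1+\beta s$. In both cases $\hP g_k\ge g_k+\beta se^{-s}$. Since $d_k\le s\le kU$, this yields
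\[
\hP d_k\le d_k-\beta se^{-s}\le\left(1-\beta e^{-kU}\right)d_k.
\]

\emph{Different labels.} If $i_1\ne i_2$, then $d_k=1$. By \ref{a5}, the new labels agree with probability at least $p^2$, independently of the new positions. By the triangle inequality and \eqref{e:U}, the mean distance between these positions is at most $\hP U\le U+2b$. Jensen's inequality gives $\hP g_k\ge p^2e^{-k(U+2b)}$.

The lemma follows with $\varepsilon:=\min\{\beta,\,p^2e^{-2kb}\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $k$ and $\varepsilon$ from Lemma \ref{lem:key}, and set
\[
R:=\frac{2b+1}{1-a},\qquad\kappa:=\varepsilon e^{-kR},\qquad M:=\max\{4,\,2b/\kappa\},\qquad D:=\sqrt{d_k\,(M+U)}.
\]
The function $D$ is continuous and vanishes on the diagonal. Since $d_k\le1$ and $M\ge4$, we have $\br\le2d_k\le D\le M+U$. The Cauchy--Schwarz inequality, Lemma \ref{lem:key} and \eqref{e:U} give
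\[
(\hP D)^2\le\hP d_k\cdot\hP(M+U)\le\left(1-\varepsilon e^{-kU}\right)\frac{M+aU+2b}{M+U}\,D^2.
\]
The fraction is decreasing in $U$. It is at most $1+\kappa$ at $U=0$, and equals $1-1/(M+R)$ at $U=R$. So the coefficient of $D^2$ is at most $(1-\kappa)(1+\kappa)$ where $U\le R$, and at most $1-1/(M+R)$ where $U\ge R$. Hence $\hP D\le qD$, with
\[
q:=\max\left\{1-\kappa^2,\ 1-\frac1{M+R}\right\}^{1/2}<1.\qedhere
\]
\end{proof}

\end{document}
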